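\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Optimal convergence rates for the hunger game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hunger game of Li and Propp is a greedy deterministic simulation of a
Markov chain whose visit frequencies after $N$ steps lie within $O(N^{-1})$
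of the stationary distribution. We describe this error exactly and show how
to remove most of it. For every irreducible finite chain, rational or not,
the game enters a polyhedral lattice tile on which it acts as a rotation of
a torus. Giving the $t$th visit the weight $t(N+1-t)$ then lowers the error
to $o(N^{-1})$ for every chain, and to $N^{-2}$ times a power of $\log N$
for almost every chain on any prescribed transition graph. The same rates
hold for hitting probabilities and expected absorption times. No estimator
that sees only the sequence of visits can improve the first rate, or the
exponent in the second.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deterministic simulation of Markov chains goes back to the abacus of Engel
\cite{Engel}. Holroyd and Propp \cite{HP} showed that rotor walks recover the
stationary distribution of a finite chain with error $O(N^{-1})$ after $N$
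steps, where random simulation gives $N^{-1/2}$. In 2021, Li and Propp
\cite{LP} proposed the \emph{hunger game}, in which a chip always jumps to
the state that is owed the most visits. Their main theorem
\cite[Theorem 5.1]{LP} says that for an irreducible finite chain with
stationary distribution $\pi$, the vector $v^{(N)}$ of visit counts satisfies
$\|v^{(N)}/N-\pi\|_1\le C/N$. To our knowledge this has remained the best
rate available for general chains.

More has been learned about the dynamics. For rational transition
probabilities, Li and Propp conjectured that the periodic hunger vectors have
a common period and form a lattice tile, and Huang and Tian \cite{HT}
recently proved both statements. When all rows of the transition matrix are
equal, the game is the greedy rule for the chairman assignment problem, also
known as Frege's election method. In that case, for rationally independent
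probabilities, an absorbing tile is provided by the work of Adler, Nowicki,
\'Swirszcz, Tresser and Winograd \cite{ANSTW}; Conze, Janson and \"Oberg
\cite{CJO} study the attractor and the limiting bias of this method in
detail. The general results of G\"unt\"urk and Thao \cite{GT} and of Volk
\cite{Volk} on piecewise affine maps over ergodic torus maps allow the
attractor to consist of several tiles. Finally, the two-state game is
first-order sigma-delta modulation with constant input. In that subject it is
well known that weighted averages beat the rate $N^{-1}$, and that counting
output words gives lower bounds \cite{GLV,Gunturk}. We borrow both ideas, as
well as the strategy in \cite{GT} of passing from a tile to a rotation.

Here we sharpen the theorem of Li and Propp in two ways. First, we prove that
the game has a single absorbing polyhedral tile for \emph{every} irreducible
finite chain, with no assumption of rationality, independence or rank. This
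turns their inequality into an exact formula for $v^{(N)}$. Second, we use
the formula to improve the rate. The plain frequencies $v^{(N)}/N$ never have
error $o(N^{-1})$, so the visits must be weighted. If $i_t$ is the $t$th
state visited, put
\begin{equation}\label{eq:estimator}
 \widehat\pi^{(N)}=\frac{6}{N(N+1)(N+2)}\sum_{t=1}^N t(N+1-t)\,e_{i_t}.
\end{equation}
The game itself is unchanged, and the weights do not depend on the chain. We
show that $\|\widehat\pi^{(N)}-\pi\|_1=o(N^{-1})$ for every chain, and that
\[
 \|\widehat\pi^{(N)}-\pi\|_1
 =O\bigl(N^{-2}(\log N)^n(\log\log N)^2\bigr)
\]
for almost every chain on any given strongly connected graph with $n$
vertices. The first rate is best possible, and so is the second apart from
the logarithms.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:coalescence} we
prove that congruent orbits merge, and in Section~\ref{sec:basin} we
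construct the tile and derive the exact formula. Section~\ref{sec:equi}
contains two estimates for rotations. In Section~\ref{sec:stationary} we
prove our main result, Theorem~\ref{thm:main}, and in
Section~\ref{sec:hitting} we apply it to absorbing chains. The matching lower
bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:comments}
discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be the transition matrix of an irreducible Markov chain on
$\{1,\dots,n\}$, where $n\ge2$, and let $\pi$ be its stationary distribution.
Vectors are rows, $e_i$ is the $i$th unit vector, $\|\cdot\|$ is the $L^1$
norm, and inequalities between vectors are coordinatewise. Put $H=P-I$, with
rows $H_i$. Note that $\|xH\|\le2\|x\|$.

For a \textbf{hunger vector} $h\in\R^n$, let $\iota(h)$ be the smallest index
at which $h$ attains its maximum. One step of the \textbf{hunger game} fires
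that state, replacing $h$ by
\[
 F(h)=h+H_{\iota(h)}.
\]
Adding a constant to all coordinates does not affect which states fire, so we
always work in the invariant hyperplane $Z=\{h:\sum_jh_j=0\}$. Given
$h^{(0)}\in Z$, write $h^{(t)}=F^t(h^{(0)})$ and $i_t=\iota(h^{(t-1)})$. The
sequence $i_1,i_2,\dots$ is the \textbf{itinerary}, and
$v^{(N)}=e_{i_1}+\dots+e_{i_N}$ is the \textbf{firing vector}. Thus
$h^{(N)}=h^{(0)}+v^{(N)}H$.

The left kernel of $H$ is spanned by $\pi$, so $x\mapsto xH$ is a bijection
of $Z$. Writing $R$ for its inverse, we have
\begin{equation}\label{eq:basic}
 v^{(N)}-N\pi=(h^{(N)}-h^{(0)})R.
\end{equation}
The next lemma is essentially \cite[Lemma 3.2 and Theorem 5.1]{LP}.

\begin{lemma}\label{lem:bounded}
For $r\ge1$, the simplex $A_r=\{h\in Z:h_j\ge-r\text{ for all }j\}$ satisfies
$F(A_r)\subseteq A_r$. Consequently $v^{(N)}-N\pi$ is bounded, uniformly for
$h^{(0)}$ in a bounded set and $P$ in a compact set of irreducible matrices.
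In particular, every state fires infinitely often.
\end{lemma}
\begin{proof}
The state that fires has nonnegative hunger and loses at most $1$, and no
other state loses anything. The remaining claims follow from
\eqref{eq:basic}, since $R$ is continuous in $P$ and $\pi$ is positive.
\end{proof}

\begin{remark}\label{rem:plain}
The $N$th step changes the vector $v^{(N)}-N\pi$ by $e_{i_N}-\pi$, whose norm
is at least $2(1-\max_j\pi_j)>0$. Hence $\|v^{(N)}/N-\pi\|$ is never
$o(N^{-1})$.
\end{remark}

As in \cite[Section 7]{LP}, let $L=(Z\cap\Z^n)H$, a lattice of full rank in
$Z$. Since $H_i-H_1\in L$ for all $i$,
\begin{equation}\label{eq:rotation}
 F(h)\equiv h+H_1\pmod L.
\end{equation}

A \textbf{transition graph} $G$ is a strongly connected directed graph on
$\{1,\dots,n\}$, with loops allowed and no repeated edges. Let $\cP_G$ be the
set of stochastic matrices with $P_{ij}>0$ exactly when $(i,j)$ is an edge.
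It is a relatively open convex subset of an affine space, and ``almost every
$P\in\cP_G$'' refers to Lebesgue measure on that space.

\section{Coalescence of orbits}\label{sec:coalescence}

Fix $h\in Z$, and for $x\in\Z^n$ write $h[x]=h+xH$. The \textbf{greedy path}
from $x$ is the sequence $\gamma$ given by $\gamma_0=x$ and
$\gamma_{t+1}=\gamma_t+e_{\iota(h[\gamma_t])}$. Since $\gamma_t-x$ is the
firing vector of the game started at $h[x]$, every coordinate of $\gamma_t$
increases to infinity. Let $f(x)=\max_jh[x]_j$, and define the \textbf{key}
of $x$ to be
\[
 \kappa(x)=\bigl(f(x),-\iota(h[x])\bigr)=\max_j\,\bigl(h[x]_j,-j\bigr),
\]
where pairs are ordered lexicographically.

We begin with a form of the least action principle of chip-firing
\cite{FLP}. Versions of it for the hunger game appear in
\cite[Proposition 7.3]{LP} and in \cite{HT}.

\begin{lemma}\label{lem:exit}
Let $y\in\Z^n$, let $\gamma$ be a greedy path with $\gamma_0\le y$, and let
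$z$ be the last point of $\gamma$ with $z\le y$. If $j=\iota(h[z])$, then
$z_j=y_j$ and $\kappa(z)\le\kappa(y)$.
\end{lemma}
\begin{proof}
Since $z+e_j\not\le y$, we have $z_j=y_j$. Therefore
$h[y]_j-h[z]_j=\sum_{i\ne j}(y_i-z_i)P_{ij}\ge0$, and so
$\kappa(z)=(h[z]_j,-j)\le(h[y]_j,-j)\le\kappa(y)$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
For every greedy path $\gamma$, every $s\ge0$ and every $x\in\Z^n$, we have
$\inf_{t\ge s}f(\gamma_t)\le f(x)$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$. By the pigeonhole principle there are arbitrarily large
integers $q$ for which some $w\in\Z^n$ satisfies
$\|w-q\pi\|\le\varepsilon$. Then $\|wH\|\le2\varepsilon$, so
$f(x+w)\le f(x)+2\varepsilon$. If $q$ is large enough, then
$x+w\ge\gamma_s$, and Lemma~\ref{lem:exit} gives $t\ge s$ with
$f(\gamma_t)\le f(x+w)$.
\end{proof}

The next proof passes back and forth between two paths while following the
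maximal hunger and the state attaining it. This device is due to Huang and
Tian \cite[Section 3]{HT}, who apply it to two periodic orbits and extract a
cycle from a finite set. Our orbits need not be periodic. We show instead
that each round trip strictly lowers the key, and contradict
Lemma~\ref{lem:recurrence}.

\begin{theorem}\label{thm:merge}
Any two greedy paths have a point in common.
\end{theorem}
\begin{proof}
Suppose that $\gamma$ and $\gamma'$ are disjoint. We claim that for every $s$
there is an $s'>s$ such that
\begin{equation}\label{eq:descent}
 \min_{s\le u<s'}\kappa(\gamma_u)<\kappa(\gamma_t)
 \qquad\text{for all }t\ge s'.
\end{equation}
Choose a point $b$ of $\gamma'$ with $b\ge\gamma_s$, and then $s'>s$ with
$\gamma_{s'}\ge b$. Let $t\ge s'$. Let $z$ be the last point of $\gamma'$
with $z\le\gamma_t$, so that $z\ge b\ge\gamma_s$. Let $\gamma_{t'}$ be the
last point of $\gamma$ with $\gamma_{t'}\le z$. As $z\ne\gamma_t$, we have
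$s\le t'<t$. Lemma~\ref{lem:exit} gives
\[
 \kappa(\gamma_{t'})\le\kappa(z)\le\kappa(\gamma_t).
\]
If the first two keys were equal, the same state $j$ would fire at
$\gamma_{t'}$ and at $z$. By Lemma~\ref{lem:exit}, the points $\gamma_{t'}$,
$z$ and $\gamma_t$ would then have the same $j$th coordinate. This is
impossible because $\gamma_t\ge\gamma_{t'+1}=\gamma_{t'}+e_j$. Hence
$\kappa(\gamma_{t'})<\kappa(\gamma_t)$. Repeating this step until the index
falls below $s'$ proves \eqref{eq:descent}.

Apply the claim repeatedly, each time taking the previous $s'$ as the new
$s$. We obtain $u_1<u_2<\cdots$ such that
$\kappa(\gamma_{u_m})<\kappa(\gamma_t)$ for all $t\ge u_{m+1}$. By
Lemma~\ref{lem:recurrence},
\[
 f(\gamma_{u_m})\le\inf_{t\ge u_{m+1}}f(\gamma_t)\le f(x)
 \qquad\text{for all }x\in\Z^n.
\]
So the keys $\kappa(\gamma_{u_m})$ all have the same first coordinate, namely
the minimum of $f$. They increase strictly, yet their second coordinate has
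only $n$ possible values. This is a contradiction.
\end{proof}

By relabeling the states, Theorem~\ref{thm:merge} remains true when ties are
broken by any fixed order. This freedom lets us bound the merging time
uniformly, even though $F$ is discontinuous.

\begin{proposition}\label{prop:uniform}
For every bounded set $K\subset Z$ there is an $N_0$ such that
$F^{N_0}(h)=F^{N_0}(h')$ whenever $h,h'\in K$ and $h'-h\in L$.
\end{proposition}
\begin{proof}
Only finitely many differences $h'-h\in L$ occur. So if the statement fails,
there are a vector $y\in Z\cap\Z^n$ and points $g^m\in K$ with
$F^m(g^m)\ne F^m(g^m+yH)$ for all $m$. Pass to a subsequence along which
$g^m$ converges to some $h\in Z$. List the states in decreasing order of
$(g^m-h)_j$, breaking ties by increasing index. After passing to a further
subsequence, this order $\prec$ does not depend on $m$.

Fix $x\in\Z^n$. For large $m$, every state maximizing
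$g^m[x]=h[x]+(g^m-h)$ also maximizes $h[x]$. Hence $\iota(g^m[x])$ is the
$\prec$-first state maximizing $h[x]$.

Now consider the greedy paths for $h$ from $0$ and from $y$, with ties broken
by $\prec$. They meet by Theorem~\ref{thm:merge}, and they do so after the
same number $t$ of steps because the coordinates of $y$ sum to zero. For
large $m$, their first $t$ steps agree with those of the ordinary greedy
paths for $g^m$. Thus $F^t(g^m)=F^t(g^m+yH)$, which is a contradiction once
$m\ge t$.
\end{proof}

\section{The basin of attraction}\label{sec:basin}

A \textbf{cell} is a bounded subset of $Z$ defined by finitely many strict or
weak inequalities, each comparing some $h_j$ or some $h_i-h_j$ with a
constant.

\begin{theorem}\label{thm:tile}
For every irreducible finite Markov chain there is a finite disjoint union of
cells $B\subset Z$ with the following properties.
\begin{enumerate}
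\item[(a)] Every coset of $L$ in $Z$ contains exactly one point of $B$.
\item[(b)] $F$ maps $B$ bijectively onto itself.
\item[(c)] If $K\subset Z$ is bounded, then $F^N(K)\subseteq B$ for all
large $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $r\ge1$ so large that $A_r$ meets every coset of $L$. Let $N_0$ be
given by Proposition~\ref{prop:uniform} for $A_r$, and put
$B=F^{N_0}(A_r)$. By \eqref{eq:rotation}, $F$ induces a bijection of $Z/L$,
so $B$ meets every coset. Two congruent points of $B$ are the images of
congruent points of $A_r$, and are therefore equal. This proves (a).

Next, $F(B)=F^{N_0}(F(A_r))\subseteq B$, which with (a) and
\eqref{eq:rotation} proves (b). For (c), apply
Proposition~\ref{prop:uniform} to $K\cup B$. Within a fixed number of steps,
each point of $K$ merges with the point of $B$ congruent to it, and the orbit
of the latter stays in $B$.

The points of $A_r$ with given first $N_0$ firings form a cell, on which
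$F^{N_0}$ is a translation. So $B$ is a finite union of cells. Subdividing
according to the signs of all the affine functions that define these cells
makes the union disjoint.
\end{proof}

We call $B$ the \textbf{basin of attraction}, and we let $\rho(h)$ be the
point of $B$ congruent to $h$ modulo $L$. By \eqref{eq:rotation} and
Theorem~\ref{thm:tile},
\begin{equation}\label{eq:exact}
 h^{(N)}=\rho(h^{(0)}+NH_1)\qquad\text{for all large }N.
\end{equation}

\begin{remark}\label{rem:rational}
Since $H_1=(e_1-\pi)H$, we have $qH_1\in L$ exactly when $q\pi\in\Z^n$. So if
$\pi$ is rational, $B$ is the set of periodic points, and each has as its
least period the least common denominator of $\pi$. For rational $P$ this
recovers \cite[Theorems 2.2 and 3.8]{HT}, and shows that $B$ is the basin
defined in \cite{LP}.
\end{remark}

We can now replace the inequality of Li and Propp by an exact description of
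the firing vector. Put $\Omega=(B-h^{(0)})R$.

\begin{corollary}\label{cor:exact}
For all large $N$, the firing vector $v^{(N)}$ is the unique integer vector
in $N\pi+\Omega$. If $\pi_1,\dots,\pi_n$ are linearly independent over $\Q$,
then $v^{(N)}-N\pi$ is equidistributed in $\Omega$, and
\[
 \limsup_{N\to\infty}N\,\|v^{(N)}/N-\pi\|=\sup_{x\in\Omega}\|x\|.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:basic} and \eqref{eq:exact}, $v^{(N)}\in N\pi+\Omega$ for large
$N$. If $x$ is the difference of two integer vectors in this set, then
$x\in Z\cap\Z^n$ and $xH$ is a difference of two points of $B$. So $x=0$ by
Theorem~\ref{thm:tile}(a).

Under the independence hypothesis, Weyl's theorem \cite{KN} says that
$N(e_1-\pi)$ is equidistributed in $Z/(Z\cap\Z^n)$. By \eqref{eq:exact},
$h^{(N)}$ is then equidistributed in $B$. It remains to check that each
$b\in B$ is a limit of interior points of $B$. Choose $N$ so that $F^N$ maps
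a neighborhood of the closure of $B$ into $B$, and write $b=F^N(b')$ with
$b'\in B$. If $g\in Z$ is small and $g_1>\dots>g_n$, then $b'+g$ has the same
first $N$ firings as $b'$. Hence $b+g\in B$ for all such $g$, and these form
an open set with $0$ in its closure.
\end{proof}

\begin{example}\label{ex:two}
Let $n=2$, $P_{12}=a$ and $P_{21}=b$, and write $h=(u,-u)$. The game
subtracts $a$ from $u$ when $u\ge0$ and adds $b$ otherwise, so $B$ is the
interval $-a\le u<b$. For $h^{(0)}=0$, Corollary~\ref{cor:exact} reads
$v^{(N)}_1=\lfloor N\pi_1+\pi_2\rfloor$.
\end{example}

\section{Equidistribution in polytopes}\label{sec:equi}

By \eqref{eq:exact}, averages of the hunger vector are averages of a
piecewise affine function along a rotation. This section provides the
estimates needed to control them. In it, $|\cdot|$ is the Euclidean norm on
$\R^d$ with $d\ge1$, $\{y\}\in[0,1)^d$ is the fractional part of $y$, and
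$\langle x\rangle$ is the distance from a real number $x$ to $\Z$.

Let $\cF$ be a finite set of nonzero linear forms on $\R^d$ that is closed
under negation and contains the coordinate forms. An
\textbf{$\cF$-polytope} is a bounded set defined by inequalities
$\ell(y)\le c_\ell$ or $\ell(y)<c_\ell$ with $\ell\in\cF$. An
\textbf{edge system} for $\cF$ is a finite set $\cU\subset\R^d$ containing a
spanning vector of every line that is an intersection of kernels of forms in
$\cF$. (For $d=1$, we count $\R$ as the empty intersection.) For a basis
$U=(u_1,\dots,u_d)$ of $\R^d$, a vector $\alpha\in\R^d$ and an integer
$M\ge2$, put
\[
 \omega_U(k)=\prod_{a=1}^d\frac1{1+|u_a\cdot k|},\qquad
 \Sigma_M(U,\alpha)=\sum_{\substack{k\in\Z^d\\0<|k|\le M^2}}
 \omega_U(k)\min\bigl(M,\langle k\cdot\alpha\rangle^{-1}\bigr).
\]

The first lemma is an Erd\H{o}s--Tur\'an inequality of a standard kind;
compare the treatment of polyhedra by Colzani, Gigante and Travaglini
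\cite{CGT}. We prove the form that we need.

\begin{lemma}\label{lem:ET}
Let $\cU$ be an edge system for $\cF$. There is a constant $C$ such that for
all $\alpha$, all $M\ge2$ and all $\cF$-polytopes $Q\subseteq[0,1)^d$,
\[
 \bigl|\#\{0\le s<M:\{s\alpha\}\in Q\}-M\vol Q\bigr|
 \le C\Bigl(1+\sum_U\Sigma_M(U,\alpha)\Bigr),
\]
where $U$ runs over the bases contained in $\cU$.
\end{lemma}
\begin{proof}
All implied constants depend only on $\cF$ and $\cU$. Let $Y$ be an
$m$-dimensional face of a closed $\cF$-polytope in $[-1,2]^d$, and let $X$ be
the linear space parallel to $Y$. Let $I_Y(k)$ be the integral of
$e^{-2\pi\mathrm{i}k\cdot y}$ over $Y$ with respect to $m$-dimensional
volume. We claim that
\begin{equation}\label{eq:fourier}
 |I_Y(k)|=O\Bigl(\sum\prod_{a=1}^m\frac1{1+|u_a\cdot k|}\Bigr),
\end{equation}
the sum being over the bases $(u_1,\dots,u_m)$ of $X$ contained in $\cU$.
There is at least one such basis, because the edges of $Y$ span $X$.

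We use induction on $m$, the case $m=0$ being trivial. If $|u\cdot k|\le1$
for all $u\in\cU\cap X$, then \eqref{eq:fourier} holds because $Y$ has
bounded volume. Otherwise take $u\in\cU\cap X$ with $|u\cdot k|>1$. The
divergence theorem in $Y$ gives
\[
 I_Y(k)=\frac{-1}{2\pi\mathrm{i}\,u\cdot k}
 \sum_{Y'}(u\cdot\nu_{Y'})\,I_{Y'}(k),
\]
where $Y'$ runs over the at most $\#\cF$ facets of $Y$, with outward unit
normals $\nu_{Y'}\in X$. Only facets not parallel to $u$ contribute. For
such a facet, adjoining $u$ to a basis of its parallel space gives a basis of
$X$. This proves \eqref{eq:fourier}.

Now let $Q$ be given. We may assume that its defining inequalities include
$0\le y_a<1$ for all $a$. Define closed polytopes $Q^\pm\subseteq[-1,2]^d$ by
replacing each inequality with $\ell(y)\le c_\ell\pm2|\ell|/M$, and keeping
only the strongest one for each $\ell$. Then $Q^-\subseteq Q\subseteq Q^+$,
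and $\vol(Q^+\setminus Q^-)=O(1/M)$ since this set is covered by $\#\cF$
slabs of width $4/M$. Fix a smooth probability density $\psi$ supported in
the unit ball, and let $\psi_M(y)=M^d\psi(My)$. Then
\[
 1_{Q^-}*\psi_M\le1_Q\le1_{Q^+}*\psi_M.
\]
Periodize the three functions, expand the outer two in Fourier series, and
sum over the points $s\alpha$. The quantity in the lemma is at most
\[
 O(1)+\sum_\pm\sum_{k\ne0}|\widehat{1}_{Q^\pm}(k)|\,|\widehat\psi(k/M)|
 \min\bigl(M,\langle k\cdot\alpha\rangle^{-1}\bigr).
\]
Since $|\widehat\psi(\xi)|=O(|\xi|^{-2d-1})$, the terms with $|k|>M^2$
contribute $O(1)$. For the other terms use $|\widehat\psi|\le1$ and
\eqref{eq:fourier} with $m=d$, noting that $\widehat1_{Q^\pm}=0$ if $Q^\pm$
has empty interior.
\end{proof}

For a fixed basis, almost-everywhere bounds on sums like $\Sigma_M$ are
classical \cite{Schmidt}. They do not suffice here, because changing the
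chain moves both the rotation and the faces of the basin. The next lemma
allows any smooth dependence between the two. The point is that the weight
$\omega_U(k)$ is nearly constant on the scale at which $k\cdot\alpha$
oscillates.

\begin{lemma}\label{lem:metric}
Let $U(\alpha)$ be a basis of $\R^d$ depending smoothly on a point $\alpha$
of an open subset of $\R^d$. For almost every $\alpha$ in that subset,
\[
 \Sigma_M(U(\alpha),\alpha)=O\bigl((\log M)^{d+1}(\log\log M)^2\bigr)
 \qquad\text{as }M\to\infty.
\]
\end{lemma}
\begin{proof}
It is enough to treat a closed cube $J$ in the open set, and we let constants
depend on $J$ and $U$. Given $k\ne0$, divide $J$ into $\lceil|k|\rceil^d$
equal subcubes. On a subcube each $u_a(\alpha)\cdot k$ varies by $O(1)$, so
$\omega_{U(\alpha)}(k)$ varies by a bounded factor.

Choose $a$ with $|k_a|\ge|k|/\sqrt d$. As $\alpha_a$ crosses the subcube with
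the other coordinates fixed, $k\cdot\alpha$ runs through an interval whose
length is bounded below. The periodic function
$\min(M,\langle x\rangle^{-1})$ has mean $O(\log M)$ over any such interval.
Summing over subcubes, we get
\[
 \int_J\omega_{U(\alpha)}(k)\min\bigl(M,\langle k\cdot\alpha\rangle^{-1}\bigr)
 \,d\alpha=O(\log M)\int_J\omega_{U(\alpha)}(k)\,d\alpha.
\]
For each $\alpha\in J$, the points
$(u_1(\alpha)\cdot k,\dots,u_d(\alpha)\cdot k)$ with $|k|\le M^2$ have size
$O(M^2)$, and a bounded number of them lie in any unit cube. Hence
$\sum_{|k|\le M^2}\omega_{U(\alpha)}(k)=O((\log M)^d)$ uniformly on $J$, and
\[
 \int_J\Sigma_M(U(\alpha),\alpha)\,d\alpha=O\bigl((\log M)^{d+1}\bigr).
\]
Let $M_m=2^{2^m}$. By Markov's inequality and the Borel--Cantelli lemma,
almost every $\alpha\in J$ satisfies
$\Sigma_{M_m}\le m^2(\log M_m)^{d+1}$ for all large $m$. The lemma follows,
since $\Sigma_M$ increases with $M$ and $\log M_{m+1}=2\log M_m$.
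\end{proof}

\section{Stationary distributions}\label{sec:stationary}

The \textbf{weighted frequency vector} $\widehat\pi^{(N)}$ defined in
\eqref{eq:estimator} is a probability vector. Since
$\sum_{t=u}^N(2t-N)=u(N+1-u)$, it can also be written as
\begin{equation}\label{eq:slope}
 \widehat\pi^{(N)}=\frac{6}{N(N+1)(N+2)}\sum_{t=0}^N(2t-N)\,v^{(t)}.
\end{equation}
So it is the slope of the least-squares line through
$v^{(0)},\dots,v^{(N)}$, whereas $v^{(N)}/N$ is the slope of the chord.

\begin{lemma}\label{lem:parts}
Let $c\in\R^n$, and put $S_m=\sum_{t=0}^{m-1}(v^{(t)}-t\pi-c)$. Then
\[
 \|\widehat\pi^{(N)}-\pi\|\le\frac{18}{N^2}\max_{m\le N+1}\|S_m\|.
\]
\end{lemma}
\begin{proof}
We have $\sum_{t=0}^N(2t-N)=0$ and $\sum_{t=0}^N(2t-N)t=N(N+1)(N+2)/6$. By
\eqref{eq:slope} and summation by parts,
\[
 \frac{N(N+1)(N+2)}6\,(\widehat\pi^{(N)}-\pi)
 =\sum_{t=0}^N(2t-N)(S_{t+1}-S_t)=NS_{N+1}-2\sum_{t=1}^NS_t.\qedhere
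\]
\end{proof}

We come to our main result. Its implied constants may depend on $P$ and
$h^{(0)}$.

\begin{theorem}\label{thm:main}
Play the hunger game on an irreducible Markov chain with $n$ states.
\begin{enumerate}
\item[(a)] For every chain and every $h^{(0)}$, we have
$\|\widehat\pi^{(N)}-\pi\|=o(N^{-1})$.
\item[(b)] If $\pi$ is rational, then
$\|\widehat\pi^{(N)}-\pi\|=O(N^{-2})$ for every $h^{(0)}$.
\item[(c)] Let $G$ be any transition graph. For almost every $P\in\cP_G$, and
then for every $h^{(0)}$,
\[
 \|\widehat\pi^{(N)}-\pi\|
 =O\bigl(N^{-2}(\log N)^n(\log\log N)^2\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:basic} and Lemma~\ref{lem:parts}, it suffices to find
$\bar h\in Z$ for which
\begin{equation}\label{eq:goal}
 \sum_{t=0}^{m-1}(h^{(t)}-\bar h)
\end{equation}
is $o(m)$, $O(1)$, or $O((\log m)^n(\log\log m)^2)$, respectively. If $\pi$
is rational, then $h^{(t)}$ is eventually periodic by
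Remark~\ref{rem:rational}. Taking $\bar h$ to be its mean over a period
proves (b).

For the other two parts we use a representation
\begin{equation}\label{eq:rep}
 q\pi=p-\alpha E,
\end{equation}
where $q$ is a positive integer, $p\in\Z^n$, $\alpha\in\R^d$, and $E$ is a
$d\times n$ integer matrix with rows in $Z$. If $d=0$, then (b) applies, so
assume $d\ge1$. The coordinates of $p$ sum to $q$, and therefore
$qH_1\equiv pH=\alpha EH\pmod L$. For $0\le r<q$, define
\[
 g_r(y)=\rho(h^{(0)}+rH_1+yEH)\qquad(y\in\R^d).
\]
This function is $\Z^d$-periodic because the rows of $EH$ lie in $L$. By
\eqref{eq:exact}, $h^{(r+qs)}=g_r(s\alpha)$ for all large $s$. Let $\bar h$
be the average of the $q$ integrals $\int_{[0,1)^d}g_r$. Up to a bounded
error, \eqref{eq:goal} is then the sum over $r$ of
\begin{equation}\label{eq:birkhoff}
 \sum_{s=0}^{M-1}g_r(s\alpha)-M\int_{[0,1)^d}g_r,
 \qquad M=\lfloor m/q\rfloor.
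\end{equation}

Let $\cF$ consist of the nonzero forms among
\begin{equation}\label{eq:forms}
 \pm y_a,\qquad\pm(yEH)_j,\qquad(yEH)_i-(yEH)_j.
\end{equation}
For $y\in[0,1)^d$ we have $g_r(y)=h^{(0)}+rH_1+yEH-\lambda$, where
$\lambda\in L$ takes only finitely many values. Sort the points $y$ according
to $\lambda$ and to the cell of $B$ containing $g_r(y)$. This partitions
$[0,1)^d$ into finitely many $\cF$-polytopes, and on each of them $g_r(y)$ is
$yEH$ plus a constant. In particular, $g_r$ is Riemann integrable.

To prove (a), let $1,\alpha_1,\dots,\alpha_d$ be a basis of the $\Q$-span of
$\pi_1,\dots,\pi_n$. Expanding $\pi$ in this basis and clearing denominators
gives \eqref{eq:rep}; the rows of $E$ lie in $Z$ because $\sum_j\pi_j=1$. By
Weyl's theorem, $\{s\alpha\}$ is equidistributed in $[0,1)^d$. Hence
\eqref{eq:birkhoff} is $o(M)$.

To prove (c), we first choose coordinates on $\cP_G$. Let $\mathcal A$ be the
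affine space of matrices that vanish off the edges of $G$, have entries
summing to $1$, and have $i$th row sum equal to $i$th column sum for each
$i$. The map $P\mapsto\Phi=(\pi_iP_{ij})$ is a diffeomorphism from $\cP_G$
onto the open subset of $\mathcal A$ on which all edge entries are positive.
Its inverse divides each row by its sum. In particular, it preserves null
sets.

The vector $\pi$ is the vector of row sums of $\Phi$. Since $\mathcal A$ is
defined over $\Q$, the row sums of its elements fill a rational affine
subspace of some dimension $d\le n-1$. Write this subspace as
$\{(p-\alpha E)/q:\alpha\in\R^d\}$, with $p$, $q$, $E$ as in \eqref{eq:rep}
and depending only on $G$. Then $\alpha$ is an affine map from $\mathcal A$
onto $\R^d$. Extend it to a system of affine coordinates $(\alpha,\beta)$ on
$\mathcal A$.

The coefficients of the forms \eqref{eq:forms} are smooth functions of
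$(\alpha,\beta)$. For each list of $d-1$ of these forms, take the vector of
signed maximal minors of their coefficient matrix (for $d=1$, take the number
$1$). It spans their common kernel whenever they are independent. We obtain
finitely many smooth vector-valued functions of $(\alpha,\beta)$ whose values
at each point form an edge system for $\cF$. Any $d$ of these functions form
a basis $U$ on an open set of parameters. Apply Lemma~\ref{lem:metric} on
each slice of this set with $\beta$ fixed, and then Fubini's theorem. We find
that for almost every $P$, every basis $U$ in the edge system satisfies
\[
 \Sigma_M(U,\alpha)=O(D_M),\qquad D_M=(\log M)^{d+1}(\log\log M)^2.
\]
The exceptional set does not involve $h^{(0)}$.

Fix $P$ outside it. By Lemma~\ref{lem:ET}, the error in \eqref{eq:birkhoff}
would be $O(D_M)$ if $g_r$ were replaced by the periodized indicator of an
$\cF$-polytope in $[0,1)^d$, uniformly in the polytope. On each piece $Q$ of
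our partition, each coordinate of $g_r$ is either constant or equal to a
constant plus some $\ell\in\cF$. If $|\ell(y)|\le T$ on $[0,1)^d$, then
\[
 \ell\,1_Q=-T\,1_Q+\int_{-T}^T1_{Q\cap\{\ell>\tau\}}\,d\tau,
\]
and each set $Q\cap\{\ell>\tau\}$ is an $\cF$-polytope. So
\eqref{eq:birkhoff} is $O(D_M)$. Since $d+1\le n$, this proves (c).
\end{proof}

\begin{example}\label{ex:three}
Li and Propp illustrate their theorem with the reflecting random walk on
three states, for which $\pi=(\frac13,\frac13,\frac13)$ and the itinerary
from $h^{(0)}=0$ is $1,2,3,1,2,3,\dots$. When $N\equiv1\pmod3$, summing the
weights gives $\widehat\pi^{(N)}_1=\frac13+\frac4{3N(N+1)}$, and the other
two coordinates are equal by symmetry. Thus
\[
 \|v^{(N)}/N-\pi\|=\frac4{3N},\qquad
 \|\widehat\pi^{(N)}-\pi\|=\frac8{3N(N+1)}.
\]
\end{example}

\section{Hitting probabilities and absorption times}\label{sec:hitting}

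Consider an absorbing chain on $n$ states, with set of absorbing states $W$,
started at a state $o\notin W$. The \textbf{rerouted chain} of
\cite[Section 6]{LP} is obtained by deleting the states that cannot be
reached from $o$ and sending every remaining state of $W$ to $o$ with
probability $1$. It is irreducible. Let $\pi$ be its stationary distribution,
extended by zero to the deleted states, and put $\pi(W)=\sum_{w\in W}\pi_w$.
As shown there, the original chain is absorbed at $w$ with probability
$\pi_w/\pi(W)$, and its expected absorption time is $1/\pi(W)-1$. Li and
Propp approximate both with error $O(N^{-1})$
\cite[Theorems 6.3 and 6.5]{LP}.

\begin{corollary}\label{cor:hitting}
Play the hunger game on the rerouted chain from any initial vector. Then
\[
 \frac{\widehat\pi^{(N)}_w}{\widehat\pi^{(N)}(W)}
 \qquad\text{and}\qquad\frac1{\widehat\pi^{(N)}(W)}-1
\]
converge to the probability of absorption at $w$ and to the expected
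absorption time, with error $o(N^{-1})$. For almost every absorbing chain
with a given set of positive transitions, the error is
$O(N^{-2}(\log N)^n(\log\log N)^2)$.
\end{corollary}
\begin{proof}
Both expressions are smooth functions of $\widehat\pi^{(N)}$ near $\pi$,
because $\pi(W)>0$. Once the positive transitions are fixed, the rerouted
chain has a fixed graph $G$. An element of $\cP_G$ is specified by the rows
of the reachable nonabsorbing states, which rerouting leaves unchanged. So
the preimage of a null set in $\cP_G$ is null, and Theorem~\ref{thm:main}
applies.
\end{proof}

Rerouted chains have forced transitions, so this application needs
Theorem~\ref{thm:main}(c) for arbitrary graphs and not only for the complete
graph.

\section{Optimality of the rates}\label{sec:lower}

Fix a transition graph $G$ and an initial vector $h^{(0)}$. An
\textbf{estimator} is any sequence of maps
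$\varphi_N:\{1,\dots,n\}^N\to\R^n$. It may be nonlinear and may depend on $G$
and $h^{(0)}$, but it learns about $P$ only through the itinerary. Write
\[
 \err_N(P)=\|\varphi_N(i_1,\dots,i_N)-\pi\|.
\]
We exclude the case that $G$ is a directed cycle, where $\cP_G$ is a single
point and there is nothing to estimate.

\begin{theorem}\label{thm:lower}
Suppose that $G$ is not a directed cycle. For every estimator, the following
hold.
\begin{enumerate}
\item[(a)] For almost every $P\in\cP_G$, we have
$\limsup_{N\to\infty}N^2\err_N(P)>0$.
\item[(b)] For every positive sequence $\varepsilon_N\to0$, there is a
$P\in\cP_G$ such that $\err_N(P)>\varepsilon_N/N$ for infinitely many $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Some vertex $a$ has two distinct out-neighbors $b$ and $b'$. Given
$P\in\cP_G$, let $P(s)$ be obtained by adding $s(e_b-e_{b'})$ to row $a$. Let
$J$ be a compact interval of positive length on which $P(s)\in\cP_G$, and
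define $H(s)$ and $\pi(s)$ accordingly. The function $\pi(s)$ is smooth on
$J$. Moreover,
\[
 (\pi(s')-\pi(s))H(s)=(s-s')\,\pi_a(s')\,(e_b-e_{b'}),
\]
so there is a $c>0$ with
\begin{equation}\label{eq:bilip}
 \|\pi(s)-\pi(s')\|\ge c\,|s-s'|\qquad(s,s'\in J).
\end{equation}

Let $X_N$ be the set of all firing vectors $v^{(t)}$ that occur with $t<N$
and $s\in J$. For $x\in X_N$ and $i\ne j$, the function
\[
 \Delta_{x,i,j}(s)=(h^{(0)}+xH(s))_i-(h^{(0)}+xH(s))_j
\]
is affine in $s$, with slope at most $2N$ in absolute value. Call $s$ an
\textbf{$N$-breakpoint} if it is the zero of one of these functions that is
not identically zero. On a subinterval of $J$ without $N$-breakpoints, all
these functions have constant sign. By induction on $t$, the first $N$
firings are constant on such a subinterval, and so is the value of
$\varphi_N$.

To prove (a), note that by Lemma~\ref{lem:bounded} the vector $v^{(t)}$ lies
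within a bounded distance of the curve $t\pi(J)$, which has length $O(t)$.
There are only $O(t+1)$ such integer vectors. Hence $\#X_N=O(N^2)$, and the
$N$-breakpoints cut $J$ into $O(N^2)$ intervals. Let $\delta>0$. In each of
these intervals, the set on which $\err_N\le\delta N^{-2}$ has diameter at
most $2\delta/(cN^2)$, by \eqref{eq:bilip}. Its total measure in $J$ is
therefore $O(\delta)$, uniformly in $N$. By Fatou's lemma, the set on which
$\err_N\le\delta N^{-2}$ for all large $N$ also has measure $O(\delta)$.
Letting $\delta\to0$ shows that $N^2\err_N\to0$ only on a null subset of $J$.
Now (a) follows from Fubini's theorem.

To prove (b), take $P$ to be rational, and let $s_0$ be a rational interior
point of $J$. If $D$ is a common denominator of the entries of $P(s_0)$, then
\[
 \Delta_{x,i,j}(s_0)\in h^{(0)}_i-h^{(0)}_j+D^{-1}\Z.
\]
So there is an $\eta>0$, independent of $N$, such that each of these numbers
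is either zero or at least $\eta$ in absolute value. It follows that the
interval $(s_0,s_0+\eta/(2N))$ contains no $N$-breakpoint. For large $N$ this
interval lies in $J$. On it $\err_N$ is continuous, and by \eqref{eq:bilip}
its supremum is at least $c\eta/(4N)$. Thus for large $N$ the interval
contains an open subinterval on which $\err_N>\varepsilon_N/N$.

Since the points $s_0$ are dense, the set
\[
 \bigcup_{N\ge N_1}\operatorname{int}
 \{s\in J:\err_N(P(s))>\varepsilon_N/N\}
\]
is open and dense in $J$ for every $N_1$. By Baire's theorem these sets have
a common point, which proves (b).
\end{proof}

\section{Comments}\label{sec:comments}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that $2$ is the exact
exponent at which the hunger game reveals the stationary distribution of a
typical chain, on every transition graph other than a cycle. We have not
determined the correct power of $\log N$. Nor are the constants effective:
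the time needed to enter the basin comes from a compactness argument, and
the constant in Theorem~\ref{thm:main}(c) depends on the Diophantine
properties of the chain. It would be interesting to bound the entry time in
terms of hitting times.

Finiteness of the state space cannot be replaced by positive recurrence.
Consider the walk on $\{0,1,2,\dots\}$ that moves up with probability $2/5$
and otherwise moves down, or stays put if it is at $0$. Start the game with
zero hunger, so that states $0$ and $1$ fire first. After states $0,\dots,k$
have each fired once, with $k\ge1$, the only nonzero hungers are $1/5$ at
$0$, $-3/5$ at $k$, and $2/5$ at $k+1$. So $k+1$ fires next, and no state
ever fires twice. The plain and weighted frequencies of every state tend to
zero, although the chain has a stationary distribution.

\end{document}
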